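# Holon–Spinon Binding in Photoemission Spectra of One-Dimensional Orbitally Degenerate Mott Insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a single hole in the SU($n$) $t$–$J$ chain away from the supersymmetric point, where no Bethe ansatz solution is available. For $J\ll t$ we derive the full photoemission line shape on the spinon dispersion $\varepsilon(k)$, using only standard properties of the undoped chain. The accepted divergent edge is replaced by a holon–spinon bound state, with binding energy $\varepsilon(k)^2/4t$ and weight of order $J/t$, below a continuum that vanishes as a square root. A renormalization-group analysis identifies this state as a true quasiparticle. For $n=2$ it also shows that the quasiparticle emerges at the supersymmetric point, and that the exponent $-5/8$ appears on the other side of that point.

## 1. Introduction

Photoemission from chain compounds such as SrCuO$_2$ resolves separate spinon and holon branches [1]. In the established theory the hole breaks up completely, and its spectral function has power-law singularities in place of a pole. With SU(2) symmetry the exponent is $X=-1/2$ [2–5]; see [6] for the modern theory of such thresholds.

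Fujii, Tsukamoto and Kawakami [7] included orbital degeneracy through the supersymmetric SU($n$) $t$–$J$ model. They obtained $X=-1/n$ on both the holon and the spinon dispersions, and argued that their conclusions remain valid for $t\ne J$.

Later work has supported the absence of a pole in the isotropic chain. The quasiparticle weight at the Fermi momentum scales to zero [8], and the holon–spinon attraction of the inverse-square model does not bind [9]. Bound states have been found when the spin background is gapped or its symmetry is broken [3,10,11].

The closest work to ours is that of Šmakov, Chernyshev and White [12]. They proposed the holon–spinon vertex $-\sqrt{\varepsilon(p)\varepsilon(p')}$ as an ansatz for the anisotropic chain. They applied it at the bottom of the band and concluded that binding disappears in the isotropic limit, because the spinon energy vanishes there.

In this paper we show that the isotropic chain does bind at other momenta. For $J\ll t$ and $|k|<\pi/n$ we obtain

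$$
A(k,\omega)\simeq \frac{w\,\varepsilon}{2t}\,\delta(\nu+E_b)+\frac{w\,\theta(\nu)}{2\pi\sqrt t}\,\frac{\sqrt\nu}{\nu+E_b},
\qquad E_b=\frac{\varepsilon^2}{4t}. \tag{1}
$$

Here $\varepsilon=\varepsilon(k)$, the energy $\nu$ is measured from the holon–spinon threshold, and $w$ is the one-spinon weight of the undoped chain. No vertex is assumed. The attraction is derived from the lattice Hamiltonian, and its strength agrees with the forward value of the ansatz of [12].

In §2 we introduce the model and state three standard properties of the undoped chain, which we take as input. In §3 we prove (1) from these properties as a limit theorem. We then use the perturbative renormalization group to study fixed $J/t$ and the vicinity of $t=J$. A summary is given in §4.

## 2. Orbitally Degenerate Mott Insulator with a Fast Hole

### 2.1 Model and basic equations

We consider

$$
{\cal H}=-t\sum_{j,\sigma}\big(c^\dagger_{j\sigma}c_{j+1,\sigma}+{\rm h.c.}\big)+J\sum_j(P_{j,j+1}-1)\,n_jn_{j+1}, \tag{2}
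$$

with no multiple occupancy. The index $\sigma=1,\dots,n$ labels spin and orbital, and $P$ exchanges these labels. This is the model of [7] without orbital splitting. It is supersymmetric at $t=J$. For $n=2$ the conventional exchange constant is $2J$.

Following Sorella and Parola [3], we work in the frame of the hole. Delete the empty site and number the remaining sites consecutively. On this squeezed chain define

$$
h_x=J(P_{x,x+1}-e_0),\qquad H_s=\sum_xh_x ,
$$

where $e_0$ is the ground-state value of $P$. A hop of the hole translates the squeezed chain. We write this translation as $U=e^{i(p-k)}$, where $p$ is the momentum operator of the spins and $k$ is the total momentum. Thus $h_{x+1}=U^\dagger h_xU$ and $[U,H_s]=0$.

The bond that spans the hole, $h_0$, is missing from (2). With $D=U-1$, the one-hole Hamiltonian is therefore exactly

$$
H(k)=\omega_0+tD^\dagger D+H_s-\lambda h_0,\qquad \omega_0=-2t+2J(1-e_0), \tag{3}
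$$

with $\lambda=1$. We keep $\lambda$ as a real parameter. At $\lambda=0$ spin and charge factorize, as in the model of [13].

Let $|b\rangle$ be the state obtained from the undoped ground state by removing a spin $\sigma$ at the origin. The spectral function is

$$
A(k,\omega)=\langle b|\delta(\omega-H(k))|b\rangle .
$$

We set $J=1$ until the end of §3.1. The letter $C$ denotes constants independent of $t$.

### 2.2 Properties of the undoped chain

The spinon carrying the quantum numbers of the hole has the dispersion [14,15]

$$
\varepsilon(p)=\frac{2\pi J}{n}\,\frac{\cos p-\cos(\pi/n)}{\sin(\pi/n)},\qquad |p|<\frac{\pi}{n}. \tag{4}
$$

We continue $\varepsilon(p)$ with period $2\pi/n$. Fix $|k|<\pi/n$, and write $\varepsilon=\varepsilon(k)$ and $v=\varepsilon'(k)$.

For a real profile $F$ on the lattice, put

$$
h(F)=\sum_xF(x)h_x,\qquad \hat F(q)=\sum_xF(x)e^{-iqx}.
$$

We use the following three properties. None of them involves the motion of the hole.

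**(A1) Ground state.** There is only one translation-invariant state of minimal energy density. We denote its expectation values by $\langle\cdot\rangle_0$.

**(A2) Spinon branch.** The operator $\Delta=H_s-\varepsilon(p)$ is nonnegative. It vanishes on the one-spinon states $|p\rangle$, normalized by $\langle p'|p\rangle=2\pi\delta(p'-p)$. The overlap $\beta(p)=\langle p|b\rangle$ is continuous near $k$, and we set $w=|\beta(k)|^2$.

The remaining part $|b^\perp\rangle$ of $|b\rangle$ has the joint spectral measure $\rho_p(d\Delta)\,dp/2\pi$. Uniformly for $p$ near $k$, the total mass of $\rho_p$ is bounded and $\rho_p([0,\eta])\to0$ as $\eta\to0$.

**(A3) Cluster property.** Write

$$
\langle p'|h(F)|p\rangle=\hat F(p'-p)\,\Gamma_1(p',p),
$$

$$
\langle p'|h(F)^2|p\rangle=2\pi\delta(p'-p)\langle h(F)^2\rangle_0+\int\frac{dp''}{2\pi}\hat F(p'-p'')\hat F(p''-p)\,\Gamma_2(p',p'',p).
$$

The connected parts $\Gamma_1$ and $\Gamma_2$ are continuous when all their arguments are near $k$. The identity $\sum_xh_x=H_s$ then fixes their forward values:

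$$
\Gamma_1(k,k)=\varepsilon,\qquad \Gamma_2(k,k,k)=\varepsilon^2 .
$$

These properties belong to the usual particle description of the integrable spin chain, and we do not prove them here. Property (A1) and the spectrum in (A2) are the Bethe ansatz picture [14,15]. The rest of (A2) says that removing a spin produces a sharp spinon branch; for $n=2$ see [2,16,17]. Property (A3) expresses that a spinon leaves the distant energy density undisturbed.

### 2.3 Estimates for the energy density

The perturbation $h_0$ is not small on the scale $1/t$ that we must resolve. We control it by writing it as the gradient of a half-line energy. This requires three lemmas.

**Lemma 1.** *If $F$ vanishes at infinity and has total variation ${\rm Var}F$, then*

$$
\|h(F)\psi\|\le C\,{\rm Var}F\;\|(H_s+1)\psi\| .
$$

*The same bound holds in the Hilbert space of the undoped ground state.*

*Proof.* Let $E_I$ be the sum of the $h_x$ inside an interval $I$. Tiling the chain with ground states of $E_I$ cannot lower the minimal energy density, so $E_I\ge-C$ uniformly in $I$. Since $\langle E_I\rangle_0=0$, the lowest eigenvalue of $E_I$ is at most zero.

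Write $H_s=E_I+H_{\rm out}+B$, where $B$ consists of the two boundary bonds and $H_{\rm out}$ acts outside $I$. Evaluating $H_s\ge0$ on product states, with $I$ in its ground state, gives $H_{\rm out}\ge-C$.

Thus $E_I+C$ and $H_{\rm out}+C$ are commuting nonnegative operators. It follows that $\|E_I\psi\|\le\|H_s\psi\|+C\|\psi\|$. Finally, $F$ is a signed superposition of indicator functions of intervals, with total weight ${\rm Var}F/2$. ∎

Call a family of vectors $\psi_t$ *slow* if $\|(H_s+1)\psi_t\|$ is bounded and $\|D\psi_t\|\to0$ as $t\to\infty$.

**Lemma 2.** *If $\xi_t$ and $\psi_t$ are slow and $O$ is a norm limit of local operators, then*

$$
\langle\xi_t|O|\psi_t\rangle-\langle O\rangle_0\langle\xi_t|\psi_t\rangle\to0 .
$$

*Proof.* By polarization we may take $\xi_t=\psi_t$. Every limit point of the functionals $\langle\psi_t|\cdot|\psi_t\rangle$ is positive and translation invariant. By Lemma 1 its value on $E_I$ is bounded independently of $I$, so its energy density is zero. By (A1) it is a multiple of $\langle\cdot\rangle_0$. ∎

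Choose a smooth even function $0\le\hat\phi\le1$, supported in $[-1,1]$ and equal to $1$ near zero. Let $\phi$ be its inverse Fourier transform, and define

$$
V_t=\sum_x\phi(x/t)h_x,\qquad W_t=h(G_t),\qquad \hat G_t(q)=\frac{1-\hat\phi(tq)}{1-e^{-iq}} .
$$

Then $G_t(x)-G_t(x-1)=\delta_{x0}-\phi(x/t)/t$. Hence both profiles have bounded variation uniformly in $t$, and

$$
h_0=V_t/t+W_t-U^\dagger W_tU .
$$

For any $\xi$ and $\psi$ this gives

$$
t\langle\xi|h_0|\psi\rangle=\langle V_t\xi|\psi\rangle-\langle tD\xi|W_tU\psi\rangle-\langle W_t\xi|tD\psi\rangle . \tag{5}
$$

The continuum version of $G_t$ is the bounded, decaying function $\gamma$ with $\gamma'=\delta-\phi$.

Define the static structure factor by $\langle h_xh_y\rangle_0=\int e^{iq(x-y)}d\Sigma(q)$. Lemma 1 bounds $\langle V_t^2\rangle_0$ and $\langle W_t^2\rangle_0$. The first bound excludes an atom of $\Sigma$ at $q=0$. The second, with Fatou's lemma, gives

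$$
c\equiv\int\frac{d\Sigma(q)}{2-2\cos q}<\infty . \tag{6}
$$

Let $\delta_r^2$ be the part of this integral from $|q|\le1/r$. Then $\delta_r\to0$ as $r\to\infty$.

For $u\in L^2(\mathbb R)$, introduce a spinon wave packet of length of order $t$:

$$
u_t=t^{-1/2}\int_{|s|<\eta_0t}\frac{ds}{2\pi}\,\hat u(s)\,|k+s/t\rangle .
$$

Here $\eta_0$ is fixed and small enough for (A2) and (A3) to apply. We call $u$ a *test function* if $\hat u$ is smooth and compactly supported. For a test function, $u_t$ is slow and, up to $O(1/t)$ in norm,

$$
tDu_t=(u')_t,\qquad t(H_s-\varepsilon)u_t=(-ivu')_t . \tag{7}
$$

**Lemma 3.** *For a test function $u$ and a fixed large $r$,*

$$
\|V_tu_t-\varepsilon(\phi u)_t\|\to0,\qquad
\limsup_{t\to\infty}\|(W_t-W_r)u_t-\varepsilon(\gamma u)_t\|\le\delta_r\|u\| .
$$

*Proof.* In each case the operator is $h(F_t)$, with $\hat F_t$ supported in $|q|\le1/r$. Moreover,

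$$
t^{-1}\hat F_t(s/t)\to\hat g(s),\qquad t^{-1}|\hat F_t(s/t)|\le\frac{C}{1+|s|},
$$

where $g=\phi$ or $g=\gamma$, respectively. By (A3) and dominated convergence,

$$
\langle(gu)_t|h(F_t)u_t\rangle\to\varepsilon\|gu\|^2,\qquad
\|h(F_t)u_t\|^2-\langle h(F_t)^2\rangle_0\|u\|^2\to\varepsilon^2\|gu\|^2 .
$$

Therefore

$$
\|h(F_t)u_t-\varepsilon(gu)_t\|^2=\langle h(F_t)^2\rangle_0\|u\|^2+o(1).
$$

The vacuum term $\int|\hat F_t|^2d\Sigma$ is at most $\delta_t^2$ in the first case and $\delta_r^2$ in the second. ∎

## 3. One-Particle Green Function and Photoemission Spectra

### 3.1 Green function near the spinon dispersion

**Theorem.** *Assume (A1)–(A3). For every real $\lambda$ and every $\zeta$ with ${\rm Im}\,\zeta>0$,*

$$
{\cal G}_t(\zeta)\equiv\Big\langle b\Big|\frac{1}{H(k)-\omega_0-\varepsilon-\zeta/t}\Big|b\Big\rangle\;\longrightarrow\;\frac{w}{2\kappa-\lambda\varepsilon} \tag{8}
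$$

*as $t\to\infty$, where $\kappa=(-\zeta-v^2/4-\lambda^2c)^{1/2}$ and ${\rm Re}\,\kappa>0$.*

*Proof.* We adapt the oscillating test function method of homogenization theory [18]. Let $\psi=\psi_t$ solve

$$
(tD^\dagger D+H_s-\lambda h_0-\varepsilon-\zeta/t)\,\psi=t^{-1/2}b . \tag{9}
$$

Then ${\cal G}_t=t^{1/2}\langle b|\psi\rangle$. Take the scalar product of (9) with $t\xi$ and use (5):

$$
\begin{aligned}
&\langle tD\xi|tD\psi\rangle+\langle\xi|[t(H_s-\varepsilon)-\zeta]\psi\rangle\\
&\quad+\lambda\big[\langle tD\xi|W_tU\psi\rangle+\langle W_t\xi|tD\psi\rangle-\langle V_t\xi|\psi\rangle\big]=t^{1/2}\langle\xi|b\rangle .
\end{aligned}\tag{10}
$$

*Step 1: uniform bounds.* Put

$$
a=\|\psi\|,\qquad d=\|tD\psi\|,\qquad y^2=t\langle\psi|\Delta|\psi\rangle .
$$

The operators $tD^\dagger D$ and $H_s$ commute and are nonnegative, and $h_0$ is bounded. Hence (9) gives $\|(H_s+1)\psi\|\le C(a+1)$.

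The momentum density of $b$ is bounded near $k$, so $t\langle b|(1+t^2D^\dagger D)^{-1}|b\rangle\le C$. The Cauchy–Schwarz inequality then gives $|{\cal G}_t|\le C(a+d)$.

Now set $\xi=\psi$ in (10). Lemma 1 and the bound $|\varepsilon(p)-\varepsilon|\le C|D|$ show that the real part obeys

$$
d^2+y^2\le C(a+1)(a+d).
$$

Thus $d\le C(a+1)$. The imaginary part gives

$$
a^2\,{\rm Im}\,\zeta=|{\rm Im}\,{\cal G}_t|\le C(a+1).
$$

Consequently $a$, $d$ and $y$ are bounded, and $\psi$ is slow.

*Step 2: the one-spinon component.* Define $f_t$ by $\langle u|f_t\rangle=\langle u_t|\psi\rangle$ for all $u\in L^2(\mathbb R)$. Step 1 bounds $\|f_t\|$ and $\|f_t'\|$. Along a subsequence, $f_t$ converges weakly in the Sobolev space $H^1(\mathbb R)$ to a function $f$.

The multi-spinon part of $b$ does not contribute to the limit. Indeed,

$$
t|\langle b^\perp|\psi\rangle|^2\le(a^2+d^2+y^2)\;t\Big\langle b^\perp\Big|\frac1{1+t^2D^\dagger D+t\Delta}\Big|b^\perp\Big\rangle .
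$$

Splitting the last factor at $\Delta=\eta$ bounds it by

$$
C\Big[\sup_{|p-k|<\eta_0}\rho_p([0,\eta])+(1+t\eta)^{-1/2}+t^{-1}\Big].
$$

By (A2) this vanishes when $t\to\infty$ and then $\eta\to0$. One-spinon states with $|p-k|>\eta_0$ contribute $O(t^{-1/2})$. Hence

$$
{\cal G}_t=\int\frac{ds}{2\pi}\,\overline{\beta(k+s/t)}\,\hat f_t(s)+o(1)\;\to\;\overline{\beta(k)}\,f(0). \tag{11}
$$

*Step 3: the contact attraction.* Take $\xi=u_t$ in (10), with $u$ a test function. The right side tends to $\beta(k)\bar u(0)$. By (7), the first line tends to

$$
\langle u'|f'\rangle+\langle u|(-iv\partial_x-\zeta)f\rangle .
$$

In the bracket, write $W_t=(W_t-W_r)+W_r$. By Lemma 3, the terms with $W_t-W_r$ and $V_t$ give, up to $O(\delta_r)$,

$$
\varepsilon\int\big[\gamma\,(\bar uf)'-\phi\,\bar uf\big]dx=-\varepsilon\,\bar u(0)f(0). \tag{12}
$$

Here we used $\gamma'+\phi=\delta$.

Two terms with $W_r$ remain. The term $\langle tDu_t|W_rU\psi\rangle$ tends to zero by (7) and Lemma 2, since $\langle W_r\rangle_0=0$. The other is $\langle W_ru_t|tD\psi\rangle$.

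*Step 4: vacuum fluctuations.* Let $M=h(Y)$, where

$$
\hat Y(q)=-\frac{1-\hat\phi(rq)}{2-2\cos q}.
$$

The profile $Y$ decays rapidly and satisfies $Y(x+1)-Y(x)=G_r(x)$. Thus $UMU^\dagger-M=W_r$, and

$$
DMu_t=W_rUu_t+MDu_t=W_ru_t+O(1/t).
$$

Using (9) and then (7), we find

$$
\begin{aligned}
\langle W_ru_t|tD\psi\rangle&=\langle Mu_t|tD^\dagger D\psi\rangle+o(1)\\
&=\lambda\langle u_t|Mh_0|\psi\rangle-\langle[H_s,M]u_t|\psi\rangle+o(1).
\end{aligned}
$$

Lemma 2 applies to both terms. The commutator has zero ground-state expectation. Also, $\langle Mh_0\rangle_0=\int\hat Y\,d\Sigma$ tends to $-c$ as $r\to\infty$. The limit is therefore $-\lambda c\langle u|f\rangle$.

*Step 5: the limiting equation.* Collecting the terms and letting $r\to\infty$ gives

$$
\big[-\partial_x^2-iv\partial_x-\lambda^2c-\lambda\varepsilon\,\delta(x)-\zeta\big]f=\beta(k)\,\delta(x).
$$

In Fourier space,

$$
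\hat f(s)=\frac{\beta(k)+\lambda\varepsilon f(0)}{s^2+vs-\lambda^2c-\zeta}.
$$

Integrating over $s$ gives $2\kappa f(0)=\beta(k)+\lambda\varepsilon f(0)$. Together with (11), this proves (8) along the subsequence. The limit is the same for every subsequence, so the whole family converges. ∎

### 3.2 Line shape on the spinon dispersion

We restore $J$ and measure the energy from the continuum threshold:

$$
\nu=\omega-\omega_0-\varepsilon+\frac{v^2/4+\lambda^2c}{t}.
$$

Equation (8) is the convergence of Stieltjes transforms of positive measures. It therefore implies convergence of the measures on continuous, compactly supported functions of $t\nu/J^2$. The limit has a pole at $2\kappa=\lambda\varepsilon$ when $\lambda>0$, and a cut along $\nu>0$. In this sense, for $\lambda\ge0$,

$$
A(k,\omega)\simeq\frac{\lambda w\varepsilon}{2t}\,\delta\Big(\nu+\frac{\lambda^2\varepsilon^2}{4t}\Big)+\frac{w\,\theta(\nu)}{2\pi\sqrt t}\,\frac{\sqrt\nu}{\nu+\lambda^2\varepsilon^2/4t}. \tag{13}
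$$

For $\lambda<0$ the delta function is absent. Setting $\lambda=1$ gives (1).

The origin of the binding is simple. The hole switches off one bond. A spinon carries the excess bond energy $\varepsilon(k)$, so the hole is attracted to it with exactly that strength.

For the SU($n$) chain, (4) gives the binding energy and the peak weight

$$
E_b(k)=\frac{\pi^2J^2}{n^2t}\left[\frac{\cos k-\cos(\pi/n)}{\sin(\pi/n)}\right]^2,\qquad Z(k)=w\sqrt{E_b/t}. \tag{14}
$$

For $n=2$, $E_b=\pi^2J^2\cos^2k/4t$. For two degenerate orbitals, $E_b(0)=\pi^2(\sqrt2-1)^2J^2/16t$. The binding vanishes at $k=\pm\pi/n$, in agreement with the results at the band bottom [8,12].

The continuum starts with exponent $+1/2$ for every $n$, where [7] predicts $-1/n$. The familiar inverse square root is recovered only for $\nu\gg E_b$. If that tail is written as ${\cal A}/\sqrt\nu$, then $Z=2\pi{\cal A}\sqrt{E_b}$, a relation with no free parameter.

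There are two checks on (13).

- At $\lambda=0$ it reduces to $w/(2\pi\sqrt{t\nu})$, the factorized result [2,16].
- The proof uses the form of the exchange only through (A1)–(A3). For Ising exchange $J_zS^z_jS^z_{j+1}$ one has $\varepsilon=J_z/2$, $w=1/2$ and $v=c=0$. Equation (1) then reproduces both the pole and the continuum of the exact solution, Eq. (2.6) of [3], in the limit $J_z\ll t$.

The large-repulsion Hubbard chain behaves differently. It has an additional three-site term, which in the hole frame reads $\tfrac J2[U(P_{0,1}-1)U+{\rm h.c.}]$. On slow states this equals $h_0$ plus a constant, so it cancels the attraction at leading order. This is consistent with the absence of a holon–spinon bound state in the Hubbard chain. The three-site term, usually dropped as inessential, thus decides the threshold behaviour.

### 3.3 Critical properties at fixed $J/t$

The theorem does not resolve energies much smaller than $J^2/t$. For these we use the mobile-impurity description [6]. The arguments here and in §3.4 are perturbative renormalization-group arguments and are not part of the theorem.

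Up to a constant, the bound state has the dispersion $\varepsilon(k)+O(J^2/t)$. Since $\varepsilon$ is strictly concave on its band, the state cannot decay by emitting spinons. It is a mobile impurity carrying an SU($n$) spin $\mathbf s$.

Recoil suppresses backscattering, and symmetry forbids phase shifts. As in the Kondo polaron problem [19], the remaining marginal couplings are to the two chiral currents:

$$
H'=2\pi(v_s-v)g_R\,\mathbf s\cdot\mathbf J_R(0)+2\pi(v_s+v)g_L\,\mathbf s\cdot\mathbf J_L(0),\qquad \frac{dg}{dl}=\frac n2g^2 . \tag{15}
$$

Here $v_s=2\pi J/n$, and $l$ is the logarithm of the length scale. There are two generic outcomes.

- If both couplings are negative, they flow to zero as $-2/(nl)$. The anomalous dimension of the impurity is quadratic in the couplings, and $\int g^2dl$ converges. The pole survives.
- If a coupling is positive, the channel with the larger coupling screens the spin. The hole operator acquires the dimension $(n-1)/2n$, which gives $X=-1/n$.

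The exponent of [7] therefore belongs to the screened regime.

An isolated spinon is unscreened, so its couplings are not positive. They do not vanish, because the spin-dependent part of its scattering matrix decays only as the inverse rapidity difference [15]. At the scale $E_b$ they are thus negative and of order $1/\ln(t/J)$.

The holon is a singlet and changes these couplings only by terms suppressed by powers of $J/t$. The bound state inherits their sign, and the peak in (1) is a true quasiparticle pole at small fixed $J/t$.

### 3.4 Critical properties near the supersymmetric point

For $n=2$, the couplings in (15) can be calculated to first order in $k$ and $t-J$.

Let $|a\rangle$ be an eigenstate of energy and momentum of the undoped ring of $N$ sites, with $N_\uparrow$ up spins. The mean energy of $c_{k\uparrow}|a\rangle$ above that of $|a\rangle$ is exactly

$$
\omega_a=2J+(t\cos k-J)\frac{K_a}{N_\uparrow}+\frac tJ\sin k\,\frac{I_a}{N_\uparrow}, \tag{16}
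$$

where

$$
K_a=\sum_j\langle a|P_{j,j+1}(n_{j\uparrow}+n_{j+1\uparrow})|a\rangle
$$

and $I_a$ is the total current of up spins. The terms containing $t$ come from one hop of the hole. The others come from the two removed bonds.

At $t=J$ and $k=0$, the operator $c_{k\uparrow}$ is a supersymmetry generator, so $c_{k\uparrow}|a\rangle$ is an eigenstate. Equation (16) therefore gives the first-order energy shift about this point.

For spin $1/2$ we have $P_{j,j+1}(S^z_j+S^z_{j+1})=S^z_j+S^z_{j+1}$. Hence $K_a=N\langle P\rangle_a+2S^z$, while $N_\uparrow=N/2+S^z$. In a low-lying state with chiral spins $S^z_R$ and $S^z_L$, the leading terms are

$$
\langle P\rangle_a=1-2\ln2,\qquad S^z=S^z_R+S^z_L,\qquad I_a=\pi J(S^z_R-S^z_L).
$$

The spin-dependent part of (16) is then

$$
\frac2N\Big[4\ln2\,(t-J)(S_R^z+S_L^z)+\pi Jk\,(S_R^z-S_L^z)\Big].
$$

For $s^z=-1/2$, Eq. (15) gives the shift $-(\pi^2J/N)(g_RS^z_R+g_LS^z_L)$. Comparing the two expressions, we obtain

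$$
g_{R,L}=-\frac2\pi\,(k_c\pm k),\qquad k_c=\frac{4\ln2}{\pi}\,\frac{t-J}{J}. \tag{17}
$$

The Bethe ansatz provides a check. At $t=J$, Eq. (17) predicts a Kondo scale proportional to $e^{-\pi/(2|k|)}$. In the exact solution [20], a holon of large rapidity $q$ has $|k|\simeq1/(2q)$, and a spinon of the same rapidity has energy proportional to $e^{-\pi q}$. The two scales agree.

For small $k$ and $t-J$, the threshold behaviour is as follows.

| Region | Couplings | Threshold |
|---|---|---|
| $t>J$, $\lvert k\rvert<k_c$ | both negative | quasiparticle pole |
| $t>J$, $\lvert k\rvert>k_c$ | one positive | $X=-1/2$ |
| $t\le J$, $k\ne0$ | at least one positive, unequal | $X=-1/2$ |
| $t<J$, $k=0$ | positive and equal | $X=-5/8$ |

In the last row, reflection symmetry makes the two channels equal, and the flow reaches the two-channel Kondo fixed point. Creating a spin $1/2$ at the $m$-channel fixed point has dimension $3/[4(m+2)]$ [21]. For $m=2$ this gives $X=2\cdot\frac3{16}-1=-\frac58$. Overscreening in photoemission was found earlier for integrable chains of higher spin [22].

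## 4. Summary

We have determined the photoemission line shape on the spinon dispersion of the SU($n$) $t$–$J$ chain for $J\ll t$. Given the standard properties (A1)–(A3) of the undoped chain, the Green function converges to that of a contact attraction of strength $\varepsilon(k)$. The spectrum consists of a bound-state peak and a continuum that vanishes as a square root. The supersymmetric exponent $-1/n$ therefore does not extend to general $t/J$.

At the level of the renormalization group, the peak is a true pole. For $n=2$, a pole first appears in the window $|k|<(4\ln2/\pi)(t-J)/J$ when $t$ exceeds $J$. For $t$ slightly below $J$, the exponent at $k=0$ is $-5/8$.

We have not estimated the rate of convergence in (8), and we have not proved that the two regions with a pole are connected at intermediate $t/J$. An orbital splitting that empties the upper orbitals only reduces $n$ and is covered by our results. A smaller splitting turns the sharp spinon branch in (A2) into a power-law edge and requires a separate analysis.
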